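# A short proof of the √3+1 primal-dual bound for 2-edge-connected spanning subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciu and Ibrahimpur recently showed that a single-phase primal-dual algorithm approximates the minimum-cost 2-edge-connected spanning subgraph within a factor $\sqrt3+1$ of the cut LP. The core of their proof is an inequality about minimal augmentations of a forest. We prove this inequality in full with a greedy partition and two degree counts, without uncrossing or laminar families. This gives a short, self-contained proof of their theorem. In a separate final section, the same partition shows that different growth rates achieve the ratio $8/3$.

## 1. Introduction

Graphs may have parallel edges but no loops. For a nonempty proper vertex subset $S$, the *cut* $\delta(S)$ is the set of edges with exactly one end in $S$. A graph is *2-edge-connected* if every cut has at least two edges.

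In the problem 2ECSS we are given a 2-edge-connected graph $G=(V,E)$ with rational costs $c\ge 0$. We seek a cheapest $J\subseteq E$ such that $(V,J)$ is 2-edge-connected. The *cut LP* and its dual are

$$\min\Big\{\sum_e c_ex_e \;:\; x(\delta(S))\ge 2\ \ \forall S,\quad 0\le x\le 1\Big\},$$

$$\max\Big\{2\sum_S y_S-\sum_e z_e \;:\; \sum_{S:\,e\in\delta(S)}y_S-z_e\le c_e\ \ \forall e,\quad y,z\ge0\Big\}.$$

**Previous results.** The best known ratio for general costs is 2. It is achieved by arborescence packing (Khuller and Vishkin [5]) and by iterative rounding (Jain [4]). Primal-dual algorithms long achieved only 3, first with two growth phases (for example Klein and Ravi [6], and Williamson, Goemans, Mihail and Vazirani [9]) and then with one (Beyer, Chimani and Spoerhase [2]). Danciu and Ibrahimpur improved on this.

**Theorem 1** ([3, Theorem 1.1]). *There is a polynomial-time single-phase primal-dual algorithm for 2ECSS with approximation ratio $\sqrt3+1$ with respect to the cut LP.*

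The proof in [3] is the only one we know. Its difficulty lies in a combinatorial inequality [3, Theorem 1.2], whose proof takes thirteen lemmas. That proof chooses minimal witness cuts, shows by uncrossing that they are laminar, and builds a tree of regions. It then cuts the tree into clusters and runs a token argument in each cluster.

**What is new.** We prove the same inequality, which is (3) below, with two short lemmas.

- Lemma 2 splits the vertex set along 2-edge cuts, in any order. One parity argument gives all the structure needed.
- Lemma 3 makes two global degree counts. Their error terms have opposite signs and offset each other.

No minimal witnesses, uncrossing, tree of regions, clusters or tokens are used. Section 3 deduces Theorem 1 for the algorithm of [3] by the standard primal-dual accounting. Section 4, which is not needed for Theorem 1, improves the ratio to $8/3$. No proof below relies on a cited result.

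**Credit.** The algorithm of Section 3 and its reduction to (3) are from [3]. So are three ideas that we keep: preferring cuts that consist of two augmenting edges, pairing forest edges with augmenting edges, and distinguishing connected from disconnected regions. Repeated splitting along small cuts is a standard way to prove sparsity (see, e.g., [1]). Detecting 2-edge cuts through cycles is also standard (see, e.g., [8]).

## 2. Minimal augmentations of a forest

Let $H$ be a forest on a node set $U$. Let $A$ be a *minimal augmentation* of $H$: a set of additional edges such that $K=H+A$ is 2-edge-connected, but $K-e$ is not, for any $e\in A$. Thus every edge of $A$ lies in a 2-edge cut of $K$.

A partition of $U$ *separates* an edge if the ends of the edge lie in different parts.

**Lemma 2.** *There is a partition of $U$, say with $N$ parts and separating $m$ edges of $H$, such that:*

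*(a) $|A|+m\le 2(N-1)$;*

*(b) each separated edge of $H$ has a **mate** in $A$ that joins the same two parts, and distinct edges have distinct mates.*

*Proof.* For each $e\in A$ fix a 2-edge cut $\delta_K(S_e)=\{e,e^*\}$, with $e^*\in A$ if possible. Start with the partition $\{U\}$. While some $e\in A$ has both ends in one part $X$, replace $X$ by $X\cap S_e$ and $X\setminus S_e$. Call this *step $e$*.

Step $e$ adds one part. It separates $e$, possibly $e^*$, and no other new edge. At the end all of $A$ is separated, which gives (a).

Suppose that an edge $f$ of $H$ becomes separated in step $e$. Then $f=e^*$, and we take $e$ as the mate of $f$. Since $e$ determines $f$, distinct edges have distinct mates. Just after step $e$, the edges $e$ and $f$ join the same two parts. We show that every later step $g$ preserves this.

Since $e^*\notin A$, the pair $\{e,g\}\subseteq A$ is not a cut. So $K-e-g$ is connected, and some cycle $Z$ of $K$ contains $e$ but not $g$. A cycle meets every cut in an even number of edges. Hence $Z$ contains $f$ and avoids $\{g,g^*\}=\delta_K(S_g)$. All ends of $e$ and $f$ therefore lie on one side of $S_g$. After step $g$, the two edges still join the same two parts. ∎

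Call a node *active* if it is a leaf or an isolated node of $H$. For $X\subseteq U$, let $d(X)$ be the number of edges of $H$ leaving $X$, and put

$$\ell(X)=\sum_{v\in X}\max\{0,\,2-\deg_H v\},\qquad \ell=\ell(U).$$

So $\ell$ counts leaves once and isolated nodes twice. A nonempty set $X$ has degree sum at least $2|X|-\ell(X)$ in $H$, and it spans at most $|X|-1$ edges of $H$. Hence

$$d(X)\ge 2-\ell(X). \tag{1}$$

Let $k$ be the number of *nontrivial* components of $H$, meaning those with at least two nodes. Let $P$ be the number of ends of edges of $A$ at active nodes. Let $R$ be the number of edges of $A$ that join different components of $H$.

**Lemma 3.** *There is an integer $s\ge0$ such that*

$$P\le 2(\ell+k-2)-2s\qquad\text{and}\qquad R\le \ell-2+2s. \tag{2}$$

*Proof.* Take the partition of Lemma 2. Call a part *connected* if it induces a connected subgraph of $H$, and let $s$ be the number of disconnected parts.

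*The bound on $P$.* Let $H$ have $q$ active nodes and $\kappa$ components, so that $q+\kappa=\ell+k$. Deleting the $m$ separated edges from $H$ leaves $m+\kappa$ trees. Every part contains at least one of them, and every disconnected part at least two. So $m+\kappa\ge N+s$, and (a) gives

$$|A|\le N+\kappa-s-2.$$

At least $N-q$ parts contain no active node. Each such part $X$ has $d(X)\ge2$ by (1), so by (b) it contains at least two ends of edges of $A$. Therefore

$$P\le 2|A|-2(N-q)\le 2(q+\kappa-2)-2s.$$

*The bound on $R$.* Let $j$ be the number of edges of $H$ that join two distinct connected parts. The mate of such an edge has both ends in one component of $H$, so $R\le |A|-j$. By (1),

$$m+j\ \ge \sum_{X\text{ a connected part}} d(X)\ \ge\ 2(N-s)-\ell .$$

With (a), this gives $R\le |A|+m-2N+2s+\ell\le \ell-2+2s$. ∎

Write $a(S)$ for the number of edges of $A$ leaving $S$. For every $\beta\in[0,\frac12]$, Lemma 3 gives

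$$\sum_{v\text{ active}}a(\{v\})+\beta\sum_{C\text{ nontrivial}}a(C)\ \le\ P+2\beta R\ \le\ (2+2\beta)(\ell-2)+2k, \tag{3}$$

because the coefficient of $s$ is $4\beta-2\le0$. This is exactly [3, Theorem 1.2].

## 3. Proof of Theorem 1

Let $\beta=(\sqrt3-1)/2$ and $\rho=\sqrt3+1$. Then $2+2\beta=\rho$ and $2\beta\rho=2$.

**The algorithm** [3]. Start with $F=\emptyset$, $y=0$ and $z=0$. While $(V,F)$ is not 2-edge-connected, perform the following iteration.

1. Contract each 2-edge-connected component of $(V,F)$ to a node. This gives a forest $H$ with at least two nodes, whose edges are the bridges of $(V,F)$. We identify sets of nodes with the corresponding subsets of $V$.
2. Raise $y_{\{v\}}$ at rate 1 for every active node $v$. If $H$ is disconnected, also raise $y_C$ at rate $\beta$ for every nontrivial component $C$. Let $w_e$ be the total rate of the sets $S$ with $e\in\delta(S)$. For each $e\in F$, raise $z_e$ at rate $w_e$.
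3. Stop as soon as some edge outside $F$ that joins two different nodes has a tight dual constraint. *Buy* one such edge, that is, add it to $F$.

Finally, scan the bought edges in reverse order, and delete each edge whose removal preserves 2-edge-connectivity. Output the remaining set $J$.

**Feasibility and running time.** The forest $H$ has an active node. At least two edges of $G$ leave this node, and at most one of them is in $F$. So some edge $e\notin F$ between different nodes has $w_e>0$, and the iteration ends. There are at most $|E|$ iterations, and $J$ is feasible by construction.

The pair $(y,z)$ stays feasible. The constraints of edges in $F$ or inside a node do not change, and step 3 protects all the others.

The computation can be done exactly in $\mathbb Q(\sqrt3)$. An iteration of positive duration that buys $f$ changes the slack $\bar c_e$ of each $e\notin F$ to $\bar c_e-(w_e/w_f)\bar c_f$. The ratios $w_e/w_f$ come from a fixed finite set. Write the slacks as $(u+v\sqrt3)/M$, with integers $u,v$ and a common denominator $M$. Their bit lengths then grow by $O(1)$ per iteration, so the running time is polynomial.

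**Minimality.** Fix an iteration, with $F$ and $H$ as at its start, and let $A=J\setminus F$. We claim that $A$ is a minimal augmentation of $H$.

Each edge of $A$ joins two different nodes when it is bought. Nodes only merge, so it joins two different nodes of $H$. The graph $H+A$ is 2-edge-connected because $J\subseteq F\cup A$.

When the reverse scan kept an edge $e\in A$, all of $F\cup A$ was still present. So $(V,F\cup A)-e$ has a cut with at most one edge. This cut splits no node, since each node is 2-edge-connected in $(V,F)$. Hence $H+A-e$ is not 2-edge-connected, which proves the claim.

**Cost.** Each $e\in J$ is tight and has $z_e=0$ when it is bought. So, writing $\Delta$ for the duration of an iteration and $w(A)=\sum_{e\in A}w_e$,

$$c(J)=\sum_{\text{iterations}}\Delta\cdot w(A).$$

The final dual value is $\sum\Delta\cdot D$, where $D$ is the rate at which the dual objective grows in the iteration. By weak duality, it suffices to show that $w(A)\le\rho D$ in every iteration.

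Raising $y_S$ at rate 1, together with the accompanying $z_e$, raises the dual objective at rate $2-d(S)$.

If $H$ is disconnected, then $D=\ell+2\beta k$, and $w(A)$ is the left side of (3). Hence

$$w(A)\le(2+2\beta)\ell+2k=\rho\,(\ell+2\beta k)=\rho D .$$

If $H$ is connected, then $D=\ell$ and $k=1$. By (2), $w(A)=P\le2\ell-2\le\rho D$.

This completes the proof of Theorem 1. ∎

## 4. A further consequence: the ratio 8/3

The ratio $\sqrt3+1$ is tight for the algorithm above [3, Section 3.3]. However, Lemma 2 also handles rates that vary from one component to another. Nutov and Koren [7] use structure-dependent rates for a different problem.

Give each nontrivial component $C$ of $H$ a number $r_C\in[\frac12,1]$, and put $r_C=0$ if $C$ is an isolated node. In step 2, raise each leaf of $C$ at rate $r_C$. If $H$ is disconnected, also raise each component $C$, trivial or not, at rate $1-r_C$.

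An end of an edge $e$ in $C$ now contributes $r_C$ to $w_e$ if it is a leaf, plus $1-r_C$ if $e$ leaves $C$. So every end contributes at most $1$, and an end at an inactive node contributes at most $\frac12$.

**Lemma 4.** *With these rates, every minimal augmentation $A$ of $H$ satisfies $w(A)\le 2\ell+2\sum_C r_C-4$.*

*Proof.* Take the partition of Lemma 2, and call a part *active* if it contains an active node. For a part $X$, define $\pi_X(r)$ as follows.

| $\pi_X(r)$ | $X$ inactive | $X$ active |
|---|---|---|
| $X$ connected | $0$ | $r$ |
| $X$ disconnected | $1$ | $2-r$ |

Let $e$ be the mate of an edge of $C$ that joins the parts $X$ and $Y$, and let $r=r_C$. We claim that $w_e\le\pi_X(r)+\pi_Y(r)$.

- If both parts are connected, then $e$ does not leave $C$, and the claim is immediate.
- If both are disconnected, the right side is at least $2$.
- If only $X$ is connected, then $X\subseteq C$, so the end in $X$ contributes at most $\pi_X(r)+(1-r)$. The end in $Y$ contributes at most $\pi_Y(r)-(1-r)$, since this number is $1$ if $Y$ is active and $r\ge\frac12$ otherwise.

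Call the trees that remain after deleting the separated edges from $H$ *pieces*. For a piece $T$ in the part $X$ and the component $C$, put $r_T=r_C$ and $\pi_T=\pi_X(r_C)$. By the claim, the $m$ mates have total weight at most $\sum_T\pi_Td(T)$. By (a), the set $A$ has at most $2N-2-2m$ other edges, each of weight at most 2. Since $\sum_Td(T)=2m$,

$$w(A)\le 4N-4-\sum_T(2-\pi_T)\,d(T).$$

Contracting the pieces of a component $C$ gives a tree, so $\sum_{T\subseteq C}(2-d(T))=2$. Therefore

$$2\ell+2\sum_Cr_C-4-w(A)\ \ge\ \sum_T\varphi(T)-4N,$$

where $\varphi(T)=2\ell(T)+2r_T+(2-r_T-\pi_T)\,d(T)$. It remains to check, using (1), that the pieces of each part $X$ have total $\varphi$-value at least 4. A connected part is one piece, and a disconnected part has at least two.

- *$X$ connected and inactive.* Here $d(T)\ge2$, so $\varphi(T)\ge 2r_T+2(2-r_T)=4$.
- *$X$ connected and active.* Here $\varphi(T)=2\ell(T)+2r_T+(2-2r_T)d(T)$. Either $\ell(T)\ge2$, or $\ell(T)=1$ and $d(T)\ge1$. In both cases $\varphi(T)\ge4$.
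- *$X$ disconnected and inactive.* Each piece has $d(T)\ge2$, so $\varphi(T)\ge2r_T+2(1-r_T)=2$.
- *$X$ disconnected and active.* Here $\varphi(T)=2\ell(T)+2r_T$. This is at least 3 for a piece with an active node, and at least 1 for every other piece. ∎

**Theorem 5.** *There is a polynomial-time single-phase primal-dual algorithm for 2ECSS with approximation ratio $8/3$ with respect to the cut LP.*

*Proof.* For a nontrivial component $C$, take $r_C=\frac12$ if $H$ is disconnected and $C$ is a path, and $r_C=1$ otherwise. The arguments of Section 3 for feasibility, running time and minimality still apply. So it suffices to show that $w(A)\le\frac83D$ in every iteration.

If $H$ is connected, Lemma 4 gives $w(A)\le2\ell=2D$. Otherwise we compare the contributions of each component $C$ to the bound of Lemma 4 and to $D$.

| $C$ | $2\ell(C)+2r_C$ | contribution to $D$ |
|---|---|---|
| isolated node | $4$ | $2$ |
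| nontrivial path | $5$ | $2$ |
| tree with $t\ge3$ leaves | $2t+2$ | $t$ |

In every row the ratio is at most $8/3$. ∎
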